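# Deterministic Truthful Online Load Balancing with a Constant Competitive Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jobs arrive online and must be assigned to related machines. The speed of each machine and the size of each job are private. We give a deterministic polynomial-time mechanism that is truthful for both machines and jobs and is $O(1)$-competitive for the makespan. The same construction is $O(1)$-competitive for any given $\ell_q$ norm, with a constant independent of $q$. The best previous mechanisms, due to Wang, Xu and Zhang, are randomized and truthful only in expectation. On $m$ machines their ratios are $O(\log m)$ for the makespan and $\tilde O(m^{\frac1q(1-\frac1q)})$ for the $\ell_q$ norm. We also show that our theorem cannot extend to all symmetric norms, where even non-truthful randomized algorithms can lose a factor $\Omega(\log\log m)$.

## 1. Introduction

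### 1.1 The problem

There are $m\ge2$ machines with speeds $s_i>0$. Jobs of sizes $p_1,p_2,\ldots>0$ arrive one at a time, and each is assigned irrevocably on arrival. The *load* $L_i$ of machine $i$ is the total size assigned to it, and its finishing time is $C_i=L_i/s_i$. The objective is $\|C\|_q$, which is the makespan when $q=\infty$. An algorithm is $\alpha$-competitive if its objective is always at most $\alpha$ times the offline optimum.

We use the incentive model of Wang, Xu and Zhang [13].

- Each machine reports a speed before the first job arrives. Its utility is its payment minus its true finishing time. A mechanism is *truthful for machines* if reporting the true speed is optimal for every job sequence and all reports of the other machines.
- Each job reports a size on arrival and is charged a fee. Machines process jobs in arrival order, and a job's cost is its completion time plus its fee. A mechanism is *truthful for jobs* if reporting the true size is optimal for all speeds and every history.

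As in [13], the guarantee for each side takes the data of the other side as given. Truthful payments exist when the allocation rule has the following two properties [2, 13].

- **Machine monotonicity.** The load of a machine is nondecreasing in its reported speed.
- **Job monotonicity.** Given the history, the speed of the machine that receives a job is nondecreasing in the job's reported size.

The input may stop at any time, so machine monotonicity must hold after every prefix.

### 1.2 Previous work

Each of the following three relaxations is known to admit a constant ratio.

- *Offline, with selfish machines.* Archer and Tardos [2] introduced this problem. Deterministic truthful approximation schemes are due to Christodoulou and Kovács [7] and to Epstein, Levin and van Stee [8].
- *Online, without incentives.* Aspnes et al. [3] gave an $8$-competitive algorithm for the makespan. Chen and Xiao [6] recently obtained a deterministic ratio below $4.86$ and a randomized lower bound of $e$. Im, Kell, Panigrahi and Shadloo [10] obtained a constant ratio for $\ell_q$ norms.
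- *Online, with selfish jobs and public speeds.* Feldman, Fiat and Roytman [9] obtained a constant ratio for the makespan.

The online problem with selfish machines was studied in 2005 by Auletta, De Prisco, Penna and Persiano [4], who treated two machines and a variant with verification. Li, Li and Wu [11] obtained truthfulness on both sides for two machines and for unit jobs. They also showed that keeping the loads sorted by speed, a standard offline route to monotonicity, forces an online ratio of $\Omega(\sqrt m)$.

Wang, Xu and Zhang [13] gave the first nontrivial mechanisms for the general problem. Their mechanisms are randomized and truthful in expectation for both sides. For deterministic mechanisms, we know of no published general bound better than the one obtained by sending every job to the fastest machine.

### 1.3 Results

**Theorem 1.** *For every $q\in[1,\infty]$ there is a deterministic polynomial-time online mechanism that is truthful for machines, truthful for jobs, and $O(1)$-competitive for the $\ell_q$ norm. Its ratio is at most $400\cdot2^{20(1-1/q)}$. Fees and payments are nonnegative, and a truthful machine has nonnegative utility after every arrival.*

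| Mechanism | Type | Makespan | $\ell_q$ norm |
|---|---|---|---|
| Fastest machine | deterministic | $m$ | $m^{1-1/q}$ |
| Wang, Xu, Zhang [13] | truthful in expectation | $O(\log m)$ | $\tilde O(m^{\frac1q(1-\frac1q)})$ |
| Theorem 1 | deterministic | $O(1)$ | $O(1)$ |

The paper [13] ends with three questions.

1. Is a constant ratio possible with selfish machines, and with both sides selfish?
2. Does combining truthfulness with online arrival give stronger lower bounds?
3. Is $O(\log m)$ possible for $\ell_q$ norms?

Theorem 1 answers the first and third affirmatively, without randomization. For the second, it rules out every lower bound that grows with $m$. Our constant is large and not optimized, and the best constant remains open.

Some restriction on the norm is necessary, even without incentives.

**Theorem 2.** *For infinitely many $m$ there are $m$ public speeds and a monotone symmetric norm for which every randomized online algorithm has competitive ratio $\Omega(\log\log m)$.*

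### 1.4 Approach

Changing one reported speed can alter most later decisions of a deterministic algorithm. We therefore bound each machine's load from above and from below by quantities that are stable under such a change. If speeds are rounded coarsely enough, the lower bound at one speed exceeds the upper bound at the next lower speed. Three ingredients make this work.

First, we do not guess and double the optimum. The machines a job may use are determined by its *rank*, a statistic of the job sequence that does not depend on the speeds.

Second, a machine whose load falls below an explicit floor gets priority. Successive speed classes become usable at well-separated ranks, so a class is supplied with work before the next slower class can receive comparable jobs. This gives a lower bound with no additive error.

Third, the fastest machine needs a separate argument, because its load cannot keep growing by constant factors. We reserve an initial range of ranks for it.

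We use several known ideas. Geometric rounding of speeds with special treatment of the fastest machine appears in Andelman, Azar and Sorani [1]. The preference for slow machines comes from [3]. The weights $s_i^{q/(q-1)}$ and groups of geometrically growing total weight appear in [10]. The payment formulas are those of [2, 13].

## 2. The allocation rule

For $q=1$, sending every job to the fastest machine is optimal and monotone on both sides. Assume from now on that $q>1$. Put
$$\gamma=\frac q{q-1}\quad(\gamma=1\text{ if }q=\infty),\qquad c=2^{10}.$$
All ties between machines are broken by index.

### 2.1 Ranks

The *size class* of a job of size $p$ is $\lceil\log_2p\rceil$. When job $j$ arrives, count the earlier jobs in each size class. The *rank* $\rho_j\ge0$ is the largest of these counts among the classes at least as high as the class of $j$.

**Lemma 3.**

(a) *Given the earlier jobs, $\rho_j$ is nonincreasing in $p_j$.*

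(b) *For every integer $0\le\rho<\rho_j$, some job before $j$ has rank exactly $\rho$ and size greater than $p_j/2$.*

(c) *The jobs of rank less than $r$ and size at most $y$ have total size at most $3ry$.*

*Proof.* Part (a) is immediate.

For (b), consider the classes at least as high as that of $j$. Take the earliest job that is the $(\rho+1)$-st member of one of them. It precedes $j$ and is larger than $p_j/2$. When it arrives, its class contains $\rho$ earlier jobs and no higher class contains more. So its rank is $\rho$.

For (c), only the first $r$ members of a class can have rank less than $r$. The class containing $y$ contributes at most $ry$. The lower classes contribute at most $r(y+y/2+\cdots)=2ry$. ∎

Let $X(a,r)$ be the total size of the jobs so far whose rank lies in $[a,r)$. We allow $r=\infty$. Neither the ranks nor $X$ depend on the speeds.

### 2.2 Weights, tiers and reach

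The *leader* is the machine with the highest reported speed. Round each $s_i^\gamma$ down to an integer power $\hat w_i$ of $c$. The *weight* of machine $i$ is
$$w_i=\begin{cases}c\,\hat w_i&\text{if $i$ is the leader},\\ \hat w_i&\text{otherwise.}\end{cases}$$
The allocation will depend on the speeds only through the weights. Write $w(I)=\sum_{i\in I}w_i$.

Let $v_0$ be the leader's weight and let $v_k=v_0/c^k$. *Tier $k$* consists of the machines of weight $v_k$. Tier $0$ contains only the leader, and other tiers may be empty. A machine in a lower-numbered tier is at least as fast as one in a higher-numbered tier.

We use the following notation.

- $V_k$ and $N_k$ are the total weight and the number of machines in tiers $0,\ldots,k$, with $V_{-1}=N_{-1}=0$.
- $S(r)$ is the total weight of the $r$ heaviest machines, or of all machines if $r\ge m$.
- $R=\sup\{r\in\mathbb N:S(r)\le2v_0\}$, which may be infinite.

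Define the rank thresholds
$$a_0=0,\qquad a_k=R+\frac{9V_{k-1}}{v_k}\quad(k\ge1),\qquad b_k=a_k+\frac{8V_k}{v_{k+1}}\quad(k\ge0).$$
They are integers when finite. The numbers $b_k$ are used only in the analysis.

The *reach* $h_j$ of job $j$ is the index $h$ with $a_h\le\rho_j<a_{h+1}$. Job $j$ will be placed in one of the tiers $0,\ldots,h_j$. In particular, if $R=\infty$, every job goes to the leader.

**Lemma 4.** *For all $k\ge0$:*

(a) *$S(r)\le V_{k-1}+rv_k$ for all $r$.*

(b) *$S(a_{k+1})\le11V_k$.*

(c) *$a_k\ge V_{k-1}/v_k\ge N_{k-1}$.*

(d) *If $R<\infty$, then $a_{k+1}\ge a_k+8(1+1/c)V_k/v_{k+1}$. In particular, $a_k<b_k\le a_{k+1}$.*

*Proof.* Parts (a) and (c) are immediate. Part (b) is clear if $R=\infty$. Otherwise the $\max\{R,N_k\}$ heaviest machines weigh at most $\max\{2v_0,V_k\}\le2V_k$. The sum $S(a_{k+1})$ includes at most $9V_k/v_{k+1}$ further machines, each of weight at most $v_{k+1}$. This proves (b). For (d),
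$$a_{k+1}-a_k\ge\frac{9V_k}{v_{k+1}}-\frac{9V_k}{v_k}=9\Big(1-\frac1c\Big)\frac{V_k}{v_{k+1}}\ge8\Big(1+\frac1c\Big)\frac{V_k}{v_{k+1}}.\qquad∎$$

### 2.3 Levels, blocks and the rule

For $h\ge k$, let $W_{k,h}=X(a_k,a_{h+1})$ be the total size of the jobs so far with reach in $[k,h]$. The *level* of tier $k$ is
$$\ell_k=\max_{h\ge k}\frac{W_{k,h}}{V_h}.$$
Levels never decrease over time, and $\ell_0\ge\ell_1\ge\cdots$. A machine $i$ in tier $k$ is *hungry* if $L_i<w_i\ell_k/3$.

Let $k_0=0$. As long as possible, let $k_{\beta+1}$ be the least $k$ with $V_k\ge2V_{k_\beta}$. *Block $0$* is the leader. For $\beta\ge1$, *block $\beta$* consists of tiers $k_{\beta-1}+1,\ldots,k_\beta$. Thus block $\beta$ has weight at least $V_{k_\beta}/2$. Some of the slowest machines may belong to no block.

> **Allocation of job $j$.** Compute its reach $h_j$. Evaluate loads, levels and hunger using only the earlier jobs.
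>
> **Rule 1.** If one of the tiers $0,\ldots,h_j$ contains a hungry machine, take the highest-numbered such tier. Assign $j$ to its least loaded machine.
>
> **Rule 2.** Otherwise take the last block $\beta$ with $k_\beta\le h_j$. Assign $j$ to the machine of this block that minimizes $D_i/w_i$, where $D_i$ is the load that $i$ has received through Rule 2.

The machine chosen by Rule 1 is itself hungry.

**Proposition 5.** *The allocation rule is job-monotone.*

*Proof.* Given the history, the chosen machine depends only on the reach. By Lemma 3(a), increasing the reported size can only decrease the reach. So compare reaches $h<h'$.

Suppose reach $h'$ leads to Rule 1 and tier $g$. If $g\le h$, then reach $h$ leads to the same machine. If $g>h$, it leads to a lower-numbered tier.

Suppose reach $h'$ leads to Rule 2. Then so does reach $h$. It selects either the same block, and hence the same machine, or an earlier block.

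In every case the smaller reach gives the same machine or a machine in a lower-numbered tier. ∎

## 3. Upper and lower bounds on each load

Both lemmas in this section hold after every prefix of the input. Let $y_i$ and $z_i$ be the sizes of the last jobs that machine $i$ received through Rule 1 and Rule 2 respectively, or $0$ if there is no such job.

**Lemma 6 (upper bound).** *If machine $i$ is in tier $k$, then*
$$L_i\le\tfrac{13}3\,w_i\ell_k+y_i+z_i.$$

*Proof.* Machine $i$ was hungry just before its last Rule 1 job, and levels never decrease. So it received at most $w_i\ell_k/3+y_i$ through Rule 1.

Suppose $i$ received a job through Rule 2. Let $B$ be its block, with index $\beta$, so that $k\le k_\beta$. Let $h$ be the largest reach of a job sent to $B$ by Rule 2. All such jobs have reach in $[k_\beta,h]$. The choice of block gives $V_h<2V_{k_\beta}\le4w(B)$. Hence
$$\sum_{i'\in B}D_{i'}\le W_{k_\beta,h}\le\ell_{k_\beta}V_h\le4\ell_k\,w(B).$$
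Just before its last Rule 2 job, machine $i$ minimized $D_i/w_i$ in $B$. This ratio was therefore at most $4\ell_k$. So $i$ received at most $4w_i\ell_k+z_i$ through Rule 2. ∎

The next lemma is the main step.

**Lemma 7 (lower bound).** *Suppose $R<\infty$, and let $i$ be any machine in tier $k$.*

(a) *Every job of rank at least $b_k$ has size at most $2L_i/c$.*

(b) *For every $r\le\infty$, we have $X(b_k,r)\le14\,L_i\,S(r)/v_k$.*

*Proof.* Assume some job has rank at least $b_k$, since otherwise both claims are trivial. Let $u$ be the largest size of such a job. Call $\min\{p_j,u\}$ the *truncated size* of job $j$. Define $\widetilde W_{k,h}$ like $W_{k,h}$ but with truncated sizes, and put
$$\lambda=\max_{h\ge k}\frac{\widetilde W_{k,h}}{V_h}>0.$$
Truncation does not affect jobs of rank at least $b_k$. These include all jobs of reach greater than $k$, so
$$\ell_g\le\lambda\qquad\text{for all }g>k.\tag{1}$$

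*Step 1: job sizes.* We claim that, for every $g\ge k$,
$$\rho_j\ge b_g\quad\Longrightarrow\quad p_j\le\lambda v_{g+1}/4.\tag{2}$$
Such a job has $p_j\le u$. By Lemma 3(b), each of the $8V_g/v_{g+1}$ ranks in $[a_g,b_g)$ is held by a job of truncated size at least $p_j/2$. These jobs have reach $g$. Thus $\lambda V_g\ge\widetilde W_{k,g}\ge4p_jV_g/v_{g+1}$, which is (2).

Taking $g=k$, and separately using $a_g\ge b_{g-1}$, we obtain
$$u\le\frac{\lambda v_k}{4c},\qquad\qquad p_j\le\frac{\lambda v_g}4\quad\text{whenever }h_j\ge g>k.\tag{3}$$

*Step 2: $L_i\ge\lambda v_k/8$.* Suppose not. Choose $h\ge k$ with $\widetilde W_{k,h}=\lambda V_h$, and let $J$ be the set of jobs with reach in $[k,h]$. Call a job of $J$ *late* if the jobs of $J$ before it have total truncated size at least $\frac38\lambda V_h$. The jobs of $J$ that are not late have total truncated size at most
$$\tfrac38\lambda V_h+u\le\Big(\tfrac38+\tfrac1{4c}\Big)\lambda V_h.$$

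When a late job arrives, the level of tier $k$ is at least $3\lambda/8$, so $i$ is hungry. The job is therefore assigned by Rule 1 to a tier $g\in[k,h]$. We bound the total truncated size of the late jobs on one machine of tier $g$ by considering the last one it receives.

- If $g=k$, the machine was then no more loaded than $i$. The total is at most $L_i+u\le\frac7{12}\lambda v_k$.
- If $g>k$, the machine was then hungry. By (1) and (3), the total is at most $\frac13\lambda v_g+\frac14\lambda v_g=\frac7{12}\lambda v_g$.

Summing over machines, the late jobs have total truncated size at most $\frac7{12}\lambda V_h$. Hence
$$\lambda V_h=\widetilde W_{k,h}\le\Big(\tfrac38+\tfrac1{4c}+\tfrac7{12}\Big)\lambda V_h<\lambda V_h,$$
a contradiction. So $\lambda\le8L_i/v_k$. Together with (3), this proves (a).

*Step 3: $X(b_k,r)\le\frac74\lambda S(r)$.* It suffices to treat finite $r>b_k$. Choose $g\ge k$ with $a_g<r\le a_{g+1}$. The jobs counted by $X(b_k,r)$ are unaffected by truncation and have reach in $[k,g]$.

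If $r\ge N_g$, their total size is at most $\lambda V_g\le\lambda S(r)$.

If $r<N_g$, then $S(r)\ge rv_g$. Also $S(r)\ge V_{g-1}$, because $r>a_g\ge N_{g-1}$. The counted jobs of reach less than $g$ have total size at most $\lambda V_{g-1}\le\lambda S(r)$. By (3), each counted job of reach $g$ has size at most $\lambda v_g/4$, whether $g=k$ or $g>k$. By Lemma 3(c), these jobs have total size at most $\frac34\lambda rv_g\le\frac34\lambda S(r)$.

This completes Step 3. Substituting $\lambda\le8L_i/v_k$ gives (b). ∎

## 4. Machine monotonicity

**Proposition 8.** *The allocation rule is machine-monotone.*

*Proof.* Fix the job sequence, a machine $i$, and the other reports. Let $o$ be the fastest of the other machines, and let $\mu=\hat w_o$.

While $o$ is the leader, $w_o=c\mu$ and $w_i\le\mu$. Once $i$ is the leader, $w_o=\mu$ and $w_i\ge c\mu$. No other weight depends on $s_i$. So the weight vector is determined by $w_i$, which is a power of $c$ and is nondecreasing in $s_i$.

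It therefore suffices to compare an *old run* with weight $w_i$ and a *new run* with weight $cw_i$. Primes denote quantities in the new run. The ranks and the function $X$ are the same in both runs.

**Case 1: $i$ is not the leader in the old run.** Then $v_0'=v_0$, and $i$ moves from some tier $k+1$ to tier $k$. If $k=0$, machines $i$ and $o$ exchange weights, so $S$ and all $V_g$ are unchanged. If $k\ge1$, only the weight of $i$ changes, and $v_k\le V_k/c$. In both situations,
$$S(r)\le S'(r)\le S(r)+v_k,\qquad V'_{k-1}=V_{k-1},\qquad V_k'\le(1+1/c)V_k.$$

If $R=\infty$, then $L_i=0$ and we are done. Otherwise $R'\le R<\infty$, so $a_k'\le a_k$. Lemma 4(d) gives
$$b_k'\le a_k+8(1+1/c)\frac{V_k}{v_{k+1}}\le a_{k+1}.\tag{4}$$

Every job that $i$ receives in the old run has rank at least $a_{k+1}$. By (4) and Lemma 7(a) in the new run,
$$y_i+z_i\le4L_i'/c.$$
For every $h\ge k+1$, Lemma 4(b) gives $S'(a_{h+1})\le11V_h+v_k\le12V_h$. By (4) and Lemma 7(b) in the new run,
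$$W_{k+1,h}\le X(b_k',a_{h+1})\le168\,L_i'\,V_h/v_k.$$
Thus $v_{k+1}\ell_{k+1}\le168L_i'/c$. Lemma 6 in the old run now yields
$$L_i\le\frac{13}3\cdot\frac{168}c\,L_i'+\frac4c\,L_i'=\frac{732}c\,L_i'\le L_i'.$$

**Case 2: $i$ is the leader in both runs.** Then $v_0'=cv_0$, and $S'(r)=S(r)+(c-1)v_0$ for $r\ge1$. If $r>R'$, then $S'(r)>2cv_0$. Hence
$$r>R'\quad\Longrightarrow\quad S(r)>cv_0\ \text{ and }\ S'(r)\le2S(r).\tag{5}$$

Let $j$ be the last job that $i$ receives in the old run but not in the new run. If there is none, we are done. Every later job that $i$ receives in the old run also goes to $i$ in the new run. So it suffices to prove
$$L+p_j\le L',$$
where $L$ and $L'$ are the loads of $i$ just before $j$ arrives. All quantities below refer to that moment.

Job $j$ avoids the leader in the new run, so $R'<\infty$ and $\rho_j\ge a_1'>R'$. By Lemma 4(b) and (5),
$$11V_{h_j}\ge S(\rho_j)>cv_0.$$
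Thus $V_{h_j}\ge2v_0$, and Rule 2 would not select block $0$ in the old run. So $j$ was assigned by Rule 1, and $L<v_0\ell_0/3$.

By Lemma 3(b), there are earlier jobs of ranks $0$ and $1$, each larger than $p_j/2$. Both have reach $0$, so $p_j\le L$. Therefore
$$L+p_j\le2L\le v_0\ell_0.$$

It remains to show that $v_0\ell_0\le L'$. Choose $h$ with $\ell_0=X(0,r)/V_h$, where $r=a_{h+1}$.

If $r\le R'$, then all jobs of rank less than $r$ go to the leader in the new run. So $L'\ge X(0,r)\ge v_0\ell_0$.

Suppose $r>R'$. All jobs of rank less than $b_0'$ go to the leader in the new run, since $b_0'\le a_1'$. By Lemma 7(b), (5) and Lemma 4(b),
$$X(0,r)\le L'+\frac{14L'S'(r)}{cv_0}\le\frac{15L'S'(r)}{cv_0}\le\frac{330\,L'V_h}{cv_0}.$$
Hence $v_0\ell_0\le330L'/c\le L'$. ∎

## 5. The competitive ratio

Fix any schedule of the jobs so far, with loads $L_i^*$. For $x\ge0$, define
$$F(x)=\max\Big\{\sum_i\theta_iL_i^*\ :\ \theta\in[0,1]^m,\ \sum_i\theta_iw_i\le x\Big\}.$$
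This function is nondecreasing and concave, with $F(0)=0$. In particular, $F(x)/x$ is nonincreasing.

Let $P(r)$ be the total size of the $r$ largest jobs, or of all jobs if there are fewer than $r$. These jobs occupy at most $r$ machines in the fixed schedule, so
$$P(r)\le F(S(r)).\tag{6}$$
Every other job has size at most $P(r)/r$. Lemma 3(c) therefore gives $X(0,r)\le4P(r)$, which also holds trivially for $r=\infty$. With Lemma 4(b), we obtain
$$W_{0,h}\le4F(11V_h)\le44F(V_h).\tag{7}$$

**Proposition 9.** *Every set $I$ of machines satisfies $\sum_{i\in I}L_i\le400\,F(w(I))$.*

*Proof.* Let $x=w(I)>0$, and let $k(i)$ be the tier of $i$. We bound the terms of Lemma 6 separately.

*The levels.* Let $h$ attain the maximum defining $\ell_k$. If $V_h>x$, then (7) gives $\ell_k\le44F(x)/x$. If $V_h\le x$, then $\ell_k\le\sum_{g=k}^hW_{g,g}/V_g$. In either case,
$$\ell_k\le\frac{44F(x)}x+\sum_{g\ge k:\ V_g\le x}\frac{W_{g,g}}{V_g}.$$
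The machines with $k(i)\le g$ have total weight $V_g$. Exchanging the order of summation and using (7) again gives
$$\sum_{i\in I}w_i\ell_{k(i)}\le44F(x)+\sum_{g:\ V_g\le x}W_{g,g}\le88F(x).$$

*The last jobs.* Let $I_1=\{i\in I:V_{k(i)-1}\le x\}$. If $I_1$ is nonempty, let $g$ be the largest tier index occurring in it. Then $|I_1|v_g\le x$, so Lemma 4(a) gives $S(|I_1|)\le2x$. The nonzero $y_i$ are sizes of distinct jobs. By (6),
$$\sum_{i\in I_1}y_i\le P(|I_1|)\le2F(x).$$

Now let $i\in I\setminus I_1$ have $y_i>0$. Put $k=k(i)$ and $r=V_{k-1}/v_k$. The job of size $y_i$ has rank at least $a_k\ge r$. By Lemma 3(b), at least $r$ jobs are larger than $y_i/2$. By (6), Lemma 4(a) and $V_{k-1}>x$,
$$\frac{ry_i}2\le F(S(r))\le F(2V_{k-1})\le2V_{k-1}\frac{F(x)}x.$$
So $y_i\le4w_iF(x)/x$. Altogether, $\sum_{i\in I}y_i\le6F(x)$. The same argument applies to the $z_i$.

Lemma 6 now gives $\sum_{i\in I}L_i\le(\frac{13}3\cdot88+12)F(x)\le400F(x)$. ∎

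**Proposition 10.** *The allocation rule is $400\,c^{2/\gamma}$-competitive for the $\ell_q$ norm.*

*Proof.* We use a standard majorization argument. For $\tau\ge0$, the definition of $F$ gives
$$F(x)\le\tau x+\sum_i(L_i^*-\tau w_i)^+.$$
Applying Proposition 9 to $I=\{i:L_i>400\,\tau w_i\}$, we get
$$\sum_iw_i\Big(\frac{L_i}{400\,w_i}-\tau\Big)^+\le\sum_iw_i\Big(\frac{L_i^*}{w_i}-\tau\Big)^+.$$
For $q<\infty$, integrate both sides using $t^q=\int_0^\infty(t-\tau)^+\,q(q-1)\tau^{q-2}\,d\tau$. Since $w(L/w)^q=(L/w^{1/\gamma})^q$, the result is
$$\big\|(L_i/w_i^{1/\gamma})_i\big\|_q\le400\,\big\|(L_i^*/w_i^{1/\gamma})_i\big\|_q.$$
For $q=\infty$, the same inequality follows by taking $\tau=\max_iL_i^*/w_i$.

Finally, $c^{-1/\gamma}s_i\le w_i^{1/\gamma}\le c^{1/\gamma}s_i$ for every $i$. Replacing $w_i^{1/\gamma}$ by $s_i$ on both sides therefore costs a factor of at most $c^{2/\gamma}=2^{20(1-1/q)}$. ∎

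## 6. Payments and running time

**Machines.** Fix the other reports and the first $n$ jobs. Let $L(t)$ be the load of machine $i$ when it reports speed $1/t$. By Proposition 8, $L$ is nonincreasing. It vanishes for large $t$: we have $a_k\ge9c^k$ for $k\ge1$, so no job reaches a tier beyond $\log_cn$. Pay the machine
$$\Pi(t)=tL(t)+\int_t^\infty L(\xi)\,d\xi.$$
A machine of true speed $1/t$ that reports truthfully has utility $\int_t^\infty L\ge0$. Reporting $1/t'$ instead lowers its utility by
$$\int_t^{t'}\big(L(\xi)-L(t')\big)\,d\xi\ge0.$$
For every report, the load can only grow as jobs arrive. Hence $\Pi(t)$ also only grows, and it can be paid in nonnegative installments.

**Jobs.** Fix the history, with current finishing times $C_i$. Let $\phi(p)$ be the machine chosen for report $p$, and put $\eta(p)=1/s_{\phi(p)}$. By Proposition 5, $\eta$ is nonincreasing. Charge the fee
$$Q(p)=\Big(\max_iC_i-C_{\phi(p)}\Big)+\int_0^p\big(\eta(\xi)-\eta(p)\big)\,d\xi\ \ge0.$$
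A job of true size $p$ that reports $p'$ has cost $C_{\phi(p')}+p\,\eta(p')+Q(p')$. This exceeds its cost under truthful reporting by
$$\int_p^{p'}\big(\eta(\xi)-\eta(p')\big)\,d\xi\ge0.$$

Both formulas also apply to the fastest-machine rule used for $q=1$.

**Running time.** We count arithmetic operations, including the logarithms and powers used for rounding. Only $O(\log n)$ tiers can be reached, so ranks, levels and assignments take polynomial time.

The step function $\eta$ changes only at upper endpoints of size classes that have already occurred. So $Q$ is computable in polynomial time.

In the notation of Proposition 8, machine $i$ receives nothing if $w_i\le\mu/n$. It receives everything if it is the leader and $w_i\ge m\mu$, since then $R=\infty$. Thus $O(\log(mn))$ runs of the allocation rule determine $\Pi$.

Together with Propositions 5, 8 and 10, this proves Theorem 1. ∎

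## 7. General symmetric norms: proof of Theorem 2

The notation in this section is independent of the preceding sections. We use a halving adversary, as in Azar, Naor and Rom [5]. We encode it in a symmetric norm using groups of rapidly growing size, in the spirit of Lindenstrauss [12].

**Machines and norm.** Take a complete binary tree of depth $d\ge1$, with nodes numbered $1,2,\ldots$. There are $G=2^d(d+1)$ pairs $(e,\sigma)$ in which $\sigma$ is a leaf in the subtree of node $e$. List them as $(e(g),\sigma(g))$ for $g=1,\ldots,G$, in nondecreasing order of $e$. Put $M=(G+1)d$ and $K=M^2$.

Group $g$ consists of $K^{2g}$ machines of speed $s_g=M^{e(g)}K^{-g}$. Since $e(g+1)\le e(g)+1$, we have $s_{g+1}\le s_g/M$.

Let $\mathrm{Top}_r(C)$ be the sum of the $r$ largest absolute values of the entries of $C$. Define
$$\alpha_\sigma(C)=\max_{g:\ \sigma(g)=\sigma}K^{-g}\,\mathrm{Top}_{K^{2g}}(C),\qquad\|C\|=\sum_\sigma\alpha_\sigma(C).$$
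This is a monotone symmetric norm.

**Jobs.** Let $f(e)$ be the last index $g$ with $e(g)=e$. *Batch $e$* consists of $K^{2f(e)}$ equal jobs of total size $M^e$. Choose a uniformly random leaf $\sigma^*$, and release the batches along the path from the root to $\sigma^*$.

**The optimum is at most 2.** Spread each released batch $e$ evenly over the group $g$ that corresponds to $(e,\sigma^*)$. The machines of this group finish at time $K^{-g}$. For every $g'$,
$$K^{-g'}\,\mathrm{Top}_{K^{2g'}}(C)\le\sum_{g:\ \sigma(g)=\sigma^*}K^{-|g-g'|}.$$
So $\alpha_{\sigma^*}\le1+2/(K-1)$, and $\alpha_\sigma\le2/(K-1)$ for every other leaf. The norm is at most $1+2^{d+1}/(K-1)\le2$.

**Every online algorithm has expected cost at least $d/3$.** Let $A$ be its final cost, and let $C^e$ be its vector of finishing times just after batch $e$. The work from this batch placed on group $g$ is at most
$$s_g\,\mathrm{Top}_{K^{2g}}(C^e)\le M^{e(g)}\alpha_{\sigma(g)}(C^e).\tag{8}$$
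Thus the groups with $e(g)<e$ receive at most $GM^{e-1}A$ of it.

The groups with $e(g)>e$ have speed at most $s_{f(e)}/M$, and the batch occupies at most $K^{2f(e)}$ machines. So these groups receive at most
$$\frac{s_{f(e)}}M\,\mathrm{Top}_{K^{2f(e)}}(C^e)\le M^{e-1}A.$$
The rest of the batch lies on the groups with $e(g)=e$. By (8),
$$\sum_{\sigma\text{ in the subtree of }e}\alpha_\sigma(C^e)\ \ge\ 1-\frac{(G+1)A}M=1-\frac Ad.\tag{9}$$

At each of the $d$ internal nodes $e$ on the path, the next step is a fair coin flip independent of $C^e$. So the subtree that the path abandons carries, in expectation, half of the left side of (9). The abandoned subtrees are disjoint, and each $\alpha_\sigma$ only grows over time. Therefore
$$\mathbb E[A]\ge\frac d2\Big(1-\frac{\mathbb E[A]}d\Big),$$
which gives $\mathbb E[A]\ge d/3$.

The competitive ratio is thus at least $d/6$. Since $m\le2K^{2G}$, we have $\log m=2^{O(d)}$, and so $d=\Omega(\log\log m)$. ∎
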